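\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\MP}{M_{Pl}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{\large\bf Exact range of the mass and coupling of the lightest Kaluza-Klein graviton in backreacted Randall-Sundrum scenarios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been proposed that the backreaction of the field which stabilises the Randall-Sundrum (RS) model can hide the lightest Kaluza-Klein (KK) graviton from colliders. We treat this question to all orders in the backreaction, for every bulk source obeying the null energy condition. Given the two Planck scales, the warp factor and the mass $m_1$ of the lightest KK graviton, we find the exact range of its coupling $1/\Lambda_1$ to matter on the visible brane. In particular $m_1/\Lambda_1>x_1(M/\MP)^3$, where the constant $x_1\simeq3.83$ is optimal. At a given mass, the RS model without backreaction therefore has the weakest possible coupling. A corresponding bound holds for every higher mode. For the quadratic superpotential, at a point where a suppression factor $0.22$ had been obtained, we show that the factor lies between $1.0027$ and $1.0030$. Other stabilised backgrounds do suppress the coupling at fixed warping, by any desired factor, but they raise the mass by at least the inverse factor.
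\end{abstract}

\section*{Introduction}

The warped model of Randall and Sundrum \cite{RS} derives the weak scale from the Planck scale, and its characteristic prediction is a tower of spin-2 resonances \cite{DHR}. The distance between its two branes has to be fixed by a bulk field \cite{GW}, which in turn deforms the metric \cite{DFGK,CGK}. Collider limits, however, are quoted for the undeformed metric. One would like to know how far the deformation can change them.

Das and SenGupta \cite{DS} raised this question for the quadratic superpotential of \cite{DFGK}. Expanding the warp factor to leading order, they found the coupling of the lightest KK graviton multiplied by a factor $\beta\approx0.2$, and concluded that the mass limits weaken five to ten times. The same background has been studied with a linearised warp exponent \cite{Boos} and in perturbation theory about the RS metric \cite{Chivukula}. A recent perturbative calculation treats a higher curvature bulk \cite{KMS}. Each of these calculations concerns one model in one approximation.

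The model independent results known to us concern masses. They include bounds on the spin-2 spectrum from energy conditions \cite{DeLuca} and bounds on the ratio of scalar to graviton masses \cite{MV,BBH}; see also \cite{DaRold}. The coupling to brane matter depends on the value of a normalised wave function at a single point, and for a general warped geometry it has been treated as a free parameter \cite{GZ}. Here we determine which values it can take in five dimensional two-brane models.

\section*{\small The RS graviton in brief}

The RS metric has warp factor $e^{-k|y|}$, with the Planck brane at $y=0$ and the visible brane at $y=r_0$. Let $\eps=e^{-kr_0}$, and let $x_n$ be the $n$-th positive zero of $J_1$. Up to relative corrections of order $\eps^2$, the $n$-th graviton has mass $m_n$ and couples to the standard model (SM) with strength $1/\Lambda_n$, where \cite{DHR}
\begin{equation}
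m_n=x_nk\eps,\qquad \Lambda_n=\eps\MP,\qquad k=M^3/\MP^2 .
\end{equation}
Here $M$ and $\MP$ are the reduced five and four dimensional Planck masses.

A backreacted geometry has no single curvature scale $k$. It still has definite values of $M$, $\MP$ and the total warping $\eps$. We therefore define
\begin{equation}\label{defs}
k_*=\frac{M^3}{\MP^2},\qquad \mu=\frac{m_1}{x_1k_*\eps},\qquad \beta_n=\frac{\eps\MP}{\Lambda_n},\qquad\beta\equiv\beta_1 .
\end{equation}
Thus $\mu$ and $\beta$ are the factors by which backreaction changes the mass and the coupling of the lightest mode. We shall show that
\begin{equation}\label{wedge}
\boxed{\ \mu>1,\qquad \frac1\mu<\beta<\sqrt{\frac{\mu}{1-\eps}}\ }
\end{equation}
and that stabilised models fill this region as $\eps\to0$. The exact region at any finite $\eps$ is given in eq.~(\ref{range}).

Section \ref{bg} specifies the backgrounds, and section \ref{mass} deals with the mass modes. The range of the lightest coupling is derived in section \ref{coupling}, and the higher modes are treated in section \ref{tower}. Section \ref{pheno} applies the results to the model of \cite{DS} and to collider limits. We conclude in section \ref{concl}.

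\section{\small Backreaction of a general stabilising sector on the geometry}\label{bg}

We consider five dimensional Einstein gravity on $S^1/Z_2$, with the Ricci scalar normalised by $1/(2\kappa^2)=M^3/2$. There are no curvature terms on the branes, and the SM is confined to $y=r_0$. The metric is
\begin{equation}
ds^2=e^{-2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2,\qquad A(0)=0,\qquad e^{-A(r_0)}=\eps<1 .
\end{equation}
For a canonical scalar with any potential, the Einstein equations between the branes give \cite{DFGK}
\begin{equation}\label{nec}
A''=\frac{\kappa^2}{3}\phi'^2\ge0 .
\end{equation}
For general bulk matter, $A''\ge0$ is the null energy condition \cite{FGPW}. We assume only that $A$ is convex on $[0,r_0]$, with finite slopes $k_P=A'(0^+)$ and $k_T=A'(r_0^-)$. The Planck brane has positive tension when $k_P>0$, and we say so whenever this is needed.

Conversely, every smooth $A$ with $A''>0$ arises in a stabilised model. Eq.~(\ref{nec}) defines a monotonic $\phi(y)$, so $W(\phi)=6A'/\kappa^2$ is well defined and obeys $\phi'=W_\phi/2$. The field equations are then solved with \cite{DFGK}
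\begin{equation}
V=\frac18W_\phi^2-\frac{\kappa^2}{6}W^2,\qquad
\lambda_i=\pm\big[W(\phi_i)+W_\phi(\phi_i)(\phi-\phi_i)\big]+\gamma(\phi-\phi_i)^2 ,
\end{equation}
where $\lambda_i$ are the brane potentials and the upper sign refers to the Planck brane. All scalar modes, including the radion, have positive mass squared once $\gamma>|\phi''/\phi'|$ at both branes (eq.~(46) of \cite{Boos}).

It is useful to take as coordinate the warped volume measured from the visible brane:
\begin{equation}
w=\int_y^{r_0}e^{-2A}\,d\tilde y\in[0,L],\qquad v(w)=e^{-2A}.
\end{equation}
We call $v$ the profile. Primes on functions of $w$ denote $d/dw$. Since $\MP^2=2M^3L$ and $dv/dw=2\,dA/dy$, our assumptions become
\begin{equation}\label{class}
v\ \text{is concave},\qquad v(0)=\eps^2,\qquad v(L)=1,\qquad L=\frac1{2k_*}.
\end{equation}
A slice of AdS space with curvature scale $q$ is a straight line of slope $2q$.

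\section{\small KK mass modes of the graviton in the backreacted geometry}\label{mass}

The graviton wave functions satisfy \cite{Boos,Chivukula}
\begin{equation}\label{mode}
(e^{-4A}\chi_n')'+m_n^2e^{-2A}\chi_n=0,\qquad\chi_n'(0)=\chi_n'(r_0)=0,
\end{equation}
with $2\int_0^{r_0}e^{-2A}\chi_n^2\,dy=1$. Their interaction with the SM is $-h^{(n)}_{\alpha\beta}T^{\alpha\beta}/\Lambda_n$, where $1/\Lambda_n=|\chi_n(r_0)|/M^{3/2}$.

In the new coordinate eq.~(\ref{mode}) reads $\partial_w(v^3\partial_w\chi_n)=-m_n^2\chi_n$. For a massive mode put $P(w)=\chi_n(r_0)^{-1}\int_0^w\chi_n\,d\tilde w$. Then
\begin{equation}\label{string}
P''=-\frac{m_n^2}{v^3}P,\qquad P(0)=P(L)=0,\qquad P'(0)=1,
\end{equation}
and
\begin{equation}\label{N}
\Lambda_n^2=2M^3N,\qquad N=\int_0^LP'^2\,dw=m_n^2\int_0^L\frac{P^2}{v^3}\,dw .
\end{equation}
This is a string of density $v^{-3}$ with fixed ends, and its $n$-th mode has $n-1$ interior zeros. The lowest mass is given by
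\begin{equation}\label{ray}
\frac1{m_1^2}=\max_P\frac{\int v^{-3}P^2\,dw}{\int P'^2\,dw}.
\end{equation}
Hence $m_1$ increases strictly when $v$ is raised, and $1/m_1^2$ is a convex functional of $v$. Multiplying $v$ by a constant $c$ multiplies the masses by $c^{3/2}$ and leaves $N$ unchanged.

We need the solutions for a linear profile $\bar v$ of slope $2q>0$. They are
\begin{equation}\label{bessel}
P\propto\frac{C_1(x)}x,\qquad P'\propto x^2C_2(x),\qquad x=\frac{m}{q\sqrt{\bar v}},
\end{equation}
where $C_\nu=aJ_\nu+bY_\nu$. Direct differentiation gives
\begin{equation}\label{H}
\Big(\bar vP'^2-2qPP'+\frac{m^2P^2}{\bar v^2}\Big)'=-2q\,\frac{m^2P^2}{\bar v^3}.
\end{equation}
Between two zeros $w_a<w_b$ of $P$ it follows that
\begin{equation}\label{linN}
2q\int_{w_a}^{w_b}P'^2\,dw=\bar v(w_a)P'(w_a)^2-\bar v(w_b)P'(w_b)^2 .
\end{equation}

The RS model with the given $M$ and $\MP$ and with warp factor $t$ has the profile
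\begin{equation}
v_t(w)=t^2+(1-t^2)\,w/L .
\end{equation}
We allow any $t>0$. The case $t=1$ is flat, and $t>1$ exchanges the roles of the branes. Denote the mass and coupling scale of its lightest KK graviton by $m_{RS}(t)$ and $\Lambda_{RS}(t)$. For $t<1$, eqs.~(\ref{bessel}) and (\ref{linN}) give
\begin{equation}\label{RSexact}
m_{RS}=k_*t(1-t^2)X,\qquad \Lambda_{RS}^2=t^2\MP^2\,\frac{1-\omega}{1-t^2},\qquad\omega=\frac{t^2C_2(tX)^2}{C_2(X)^2}.
\end{equation}
Here $X$ is the smallest positive root of $J_1(X)Y_1(tX)=Y_1(X)J_1(tX)$, and $tX$, $X$ are consecutive zeros of $C_1$. These quantities obey
\begin{equation}\label{Xbounds}
x_1\le X<\frac{x_1}{1-t},\qquad 0<\omega<t .
\end{equation}
To see this, note that $f=\sqrt x\,C_1$ solves $f''+(1-\frac3{4x^2})f=0$. By Sturm's separation theorem $J_1$ has a zero in $(tX,X]$, so $X\ge x_1$. Sturm comparison with $\sqrt{x-tX}\,J_1(x-tX)$ gives $X-tX<x_1$. Finally, Sonin's function $f'^2+(1-\frac3{4x^2})f^2$ has derivative $3f^2/(2x^3)$ and equals $xC_2^2$ at the zeros of $f$. This gives $\omega<t$.

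A concave profile lies above its chord $v_\eps$ and below its tangent $\eps^2+2k_Tw$. The warp ratio of the tangent is at most $\eps$. Eqs.~(\ref{ray}), (\ref{bessel}) and (\ref{Xbounds}) therefore yield
\begin{equation}\label{massbound}
m_{RS}(\eps)\le m_1<\frac{x_1k_T\,\eps}{1-\eps}.
\end{equation}
Equality holds on the left only for $v=v_\eps$.

\section{\small Coupling of the lightest KK graviton to matter on the visible brane}\label{coupling}

\subsection*{\small Comparing two geometries of equal mass}

Let $v$ and $\bar v$ be positive and continuous on $(0,b)$. Let $P,Q\in C^1[0,b]$ solve
\[
P''=-m^2P/v^3,\qquad Q''=-m^2Q/\bar v^3
\]
with the same $m$. Suppose that both are positive inside the interval and vanish at its ends, with $P'(0)=Q'(0)=1$. We use two facts.
\begin{itemize}
\item[(a)] Either $v=\bar v$, or $v-\bar v$ takes both signs.
\item[(b)] If $v\le\bar v$ to the left of some point and $v\ge\bar v$ to its right, then
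\begin{equation}\label{cross}
|P'(b)|\le|Q'(b)|,\qquad\int_0^bP'^2\,dw\le\int_0^bQ'^2\,dw .
\end{equation}
The second inequality is strict unless $v=\bar v$.
\end{itemize}
Both follow from the Wronskian $Z=P'Q-PQ'$, which vanishes at the two ends and obeys
\begin{equation}
Z'=m^2PQ\,(\bar v^{-3}-v^{-3}).
\end{equation}
Integration gives (a). In case (b), $Z$ first decreases and then increases, so $Z\le0$. Thus $P/Q$ decreases from $1$, and $0\le P\le Q$. This gives the inequality between the slopes at $b$. Since $P$ and $Q$ are strictly concave,
\begin{equation}
\int_0^b(Q'^2-P'^2)\,dw=-\int_0^b(Q-P)(Q+P)''\,dw\ge0,
\end{equation}
with equality only if $P=Q$.

Crossing arguments of this type are classical; compare the eigenvalue bounds of Banks for strings \cite{Banks} and Chiti's comparison of eigenfunctions \cite{Chiti}. Their use here rests on the fact that the null energy condition supplies the single crossing.

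\subsection*{\small The allowed interval}

Take a profile obeying eq.~(\ref{class}), with lightest mass $m_1$. We compare it with two straight lines of the same mass, one through each of its end points.

The lines through $(L,1)$ are the $v_t$, and those through $(0,\eps^2)$ are $(\eps/t)^2v_t$. Start from the chord, $t=\eps$. In the interior, the first family rises without limit as $t\to\infty$, and the second does so as $t\to0$. Their masses increase continuously, and they tend to infinity because eq.~(\ref{ray}) implies $m_1^{-2}\le\int wv^{-3}dw$. There are thus unique numbers $\eps_-\le\eps\le\eps_+$ with
\begin{equation}\label{epm}
m_{RS}(\eps_+)=m_1=(\eps/\eps_-)^3\,m_{RS}(\eps_-).
\end{equation}

The difference $v-v_{\eps_+}$ is concave and vanishes at $L$. Its ratio to $L-w$ is therefore non-decreasing, so it can change sign only from negative to positive. The difference $v-(\eps/\eps_-)^2v_{\eps_-}$ is concave and vanishes at $0$, so it can change sign only from positive to negative. We apply (b) to each pair, and recall that a constant factor in the profile does not affect $N$. The result is
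\begin{equation}\label{range}
\boxed{\ \Lambda_{RS}(\eps_-)\le\Lambda_1\le\Lambda_{RS}(\eps_+)\ }
\end{equation}
with strict inequalities unless $v=v_\eps$. The upper bound says that, among all backgrounds with given $M$, $\MP$ and $m_1$, the RS model has the weakest coupling.

\subsection*{\small Explicit form of the bounds}

Put $t=\eps_-$ in eq.~(\ref{RSexact}). Eq.~(\ref{epm}) becomes $\mu=\eps^2(1-t^2)X/(t^2x_1)$. With eq.~(\ref{Xbounds}), the lower bound on $\Lambda_1$ then gives
\begin{equation}\label{upper}
\beta^2\le\frac{\eps^2(1-t^2)}{t^2(1-\omega)}=\frac{\mu\,x_1}{X(1-\omega)}<\frac\mu{1-\eps}.
\end{equation}

The other bound can be given a form with no correction in $\eps$, by comparing with an infinitely long AdS throat. Map $[0,L)$ onto the half line by
\begin{equation}
s=\rho w,\qquad\rho=\frac1{1-w/L}=1+\frac sL,\qquad \frac{ds}{dw}=\rho^2 .
\end{equation}
Let $a=(m_1/x_1k_*)^2=\mu^2\eps^2$. For the profile $a+2k_*s$, the variable $x$ of eq.~(\ref{bessel}) runs from $x_1$ down to $0$. The solution $\bar P(s)\propto J_1(x)/x$, normalised by $\bar P_s(0)=1$, vanishes at $s=0$ and is positive afterwards. At infinity it tends to a constant, with $\bar P_s=O(s^{-2})$.

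Now set $Q(w)=\bar P(s)/\rho$. Then $Q'=\rho\bar P_s-\bar P/L$ and $Q''=\rho^3\bar P_{ss}$. So $Q$ is in $C^1[0,L]$, vanishes at both ends, has $Q'(0)=1$, and solves the string equation with mass $m_1$ and profile
\begin{equation}
\bar v=\rho^{-4/3}(a+s/L).
\end{equation}
Integrating eq.~(\ref{H}) over the half line gives
\begin{equation}
\int_0^LQ'^2\,dw=-\int_0^LQQ''\,dw=-\int_0^\infty\bar P\bar P_{ss}\,ds=aL .
\end{equation}
Since $v$ lies below each of its tangents,
\begin{equation}
\frac{d(\rho v)}{ds}=\frac{v+(L-w)v'}L\ge\frac{v(L)}L=\frac1L .
\end{equation}
Hence $\rho^{4/3}(v-\bar v)=\rho^{1/3}(\rho v)-a-s/L$ is strictly increasing. By (a) it is negative at $s=0$, which means $\mu>1$. By (b) we have $N<aL$, so that $\beta^2=\eps^2L/N>\mu^{-2}$. Together with eq.~(\ref{upper}) this proves eq.~(\ref{wedge}). In terms of the mass and coupling themselves,
\begin{equation}\label{main}
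\boxed{\ \frac{m_1}{\Lambda_1}>x_1\frac{k_*}{\MP}=x_1\Big(\frac M{\MP}\Big)^3\ }
\end{equation}
The constant cannot be increased, since the RS model approaches it as $\eps\to0$.

\subsection*{\small Every intermediate value occurs}

We first record a continuity property. The number $1/m_1^2$ is the largest eigenvalue of the kernel
\begin{equation}
K(w,\tilde w)=v(w)^{-3/2}\,w_<\,(1-w_>/L)\,v(\tilde w)^{-3/2},
\end{equation}
where $w_<$ and $w_>$ are the smaller and larger of the two arguments. This eigenvalue is simple. If $\psi\propto v^{-3/2}P$ is the normalised eigenfunction, the condition $P'(0)=1$ gives
\begin{equation}
\frac1N=m_1^2\Big[\int_0^L(1-w/L)\,v^{-3/2}\psi\,dw\Big]^2 .
\end{equation}
Suppose a sequence of profiles converges at interior points and stays above $c(1+w/w_0)$, for fixed $c,w_0>0$. By dominated convergence the kernels converge in Hilbert-Schmidt norm, and $v^{-3/2}$ converges in $L^2$. So $m_1$ and $N$ converge. This remains true if $L\to\infty$ along the sequence.

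Fix $M$, $\MP$, $\eps$ and a mass $m>m_{RS}(\eps)$. Let $\mathcal C$ be the convex set of smooth profiles with $v''<0$ that obey eq.~(\ref{class}). By section \ref{bg}, each of them belongs to a stabilised model.

Each of the two lines in eq.~(\ref{epm}) is a limit, at interior points, of profiles in $\mathcal C$ with $m_1>m$. To construct these, raise the line slightly and reset its two end values to $\eps^2$ and $1$, which keeps it concave. Then take its Bernstein polynomials, which preserve concavity and end values. Finally mix in a small fraction of a fixed element of $\mathcal C$ with $v'>0$.

Join an approximant of one line to an approximant of the other by a segment in $\mathcal C$. Convexity of $1/m_1^2$ ensures $m_1>m$ all along it. For each $v$ on the segment there is then a unique $\theta\in(0,1)$ for which $v_\eps+\theta(v-v_\eps)$ has mass exactly $m$. By strict monotonicity and continuity of the mass, $\theta$ depends continuously on $v$, and it tends to $1$ at the two ends as the approximants improve. We obtain paths in $\mathcal C$ of constant mass $m$, along which $\Lambda_1$ varies continuously between values arbitrarily close to the two ends of eq.~(\ref{range}). \emph{Every value strictly inside eq.~(\ref{range}) is therefore attained by a stabilised model with one scalar field.}

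For a large hierarchy we may also require $k_P>0$. Replace the line through $(0,\eps^2)$ by $\min(\eps^2+2qw,1)$ with $q>k_*$. After $w$ and $v$ are divided by $\eps^2$, this profile tends to $1+2qw$ on the half line as $\eps\to0$. By the continuity property, both $\mu$ and $\beta^2$ tend to $q/k_*$. For the other line, eq.~(\ref{RSexact}) gives $\beta\to1/\mu$. Both profiles are non-decreasing, so the construction above produces profiles with $v'>0$. Thus every pair with $\mu>1$ and $1/\mu<\beta<\sqrt\mu$ is attained with a positive tension Planck brane, for all sufficiently small $\eps$.

The two edges have simple interpretations. On the lower edge, part of the warping occurs in a thin layer next to the visible brane, which the graviton does not resolve. On the upper edge, the graviton lives in an AdS region more strongly curved than the one that determines $\MP$. The enhancement by the square root of the ratio of the two curvature scales is familiar from three-brane models \cite{three}.

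\section{\small Coupling of the higher KK modes}\label{tower}

In this section we assume $k_P>0$.

\subsection*{\small A lower bound for every mode}

Fix $n$ and write $m=m_n$. Let $L=w_0>w_1>\dots>w_n=0$ be the zeros of $P$. On each interval $I_j=[w_j,w_{j-1}]$, $P$ is the lowest mode. We compare it there with a suitable straight line $\bar v_j$.

On $I_1$ the profile lies between its chord and the constant $1$. So there is a line $\bar v_1$ through $(L,1)$, of slope $2q_1>0$, whose lowest mass on $I_1$ is $m$. By (a) we have $q_1\ge k_P$, since otherwise $v<\bar v_1$ inside $I_1$. The mode of $\bar v_1$ runs between consecutive zeros $X_0<X_1$ of some $C_1$. Let $X_2<X_3<\dots$ be the following zeros of the same function. Sturm separation gives $X_j\ge x_j$ for $j\geq1$.

Define $q_j$ and the line $\bar v_j$ on $I_j$ by
\begin{equation}\label{lines}
|I_j|=\frac{m^2}{2q_j^3}\Big(\frac1{X_{j-1}^2}-\frac1{X_j^2}\Big),\qquad
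\bar v_j(w_i)=\Big(\frac m{q_jX_i}\Big)^2\quad(i=j-1,\,j).
\end{equation}
This line has slope $2q_j$, and its lowest mass on $I_j$ is $m$. We show by induction that
\begin{equation}\label{ind}
v(w_{j-1})\ge\bar v_j(w_{j-1}),\qquad q_j\ge q_1 .
\end{equation}
Both statements hold for $j=1$. Assume them for some $j$. The concave function $v-\bar v_j$ is non-negative at the right end of $I_j$, so it has the sign pattern required in (b). By (a) it cannot be positive at the left end. With $2p=v'(w_j^+)$ we therefore have
\begin{equation}\label{left}
v(w_j)\le\bar v_j(w_j),\qquad p\ge q_j .
\end{equation}

Next we claim that $\tilde X\equiv m/(p\sqrt{v(w_j)})$ is at most $X_j$. In the variable $\sigma=2p(w-w_j)/v(w_j)$, concavity gives $v/v(w_j)\le1+\sigma$. So on $I_j$
\begin{equation}
-\frac{P_{\sigma\sigma}}P\ge\frac{\tilde X^2}{4(1+\sigma)^3}.
\end{equation}
The mode of $\bar v_j$, in its own variable $\sigma$, obeys the corresponding equality with $X_j$ in place of $\tilde X$. If $\tilde X>X_j$, Sturm comparison forces $P$ to return to zero first:
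\[
\frac{2p\,|I_j|}{v(w_j)}<\frac{2q_j|I_j|}{\bar v_j(w_j)} .
\]
This contradicts eq.~(\ref{left}), and the claim follows.

Now let $j<n$, and suppose that $v(w_j)<\bar v_{j+1}(w_j)$. Then $\tilde X\le X_j$ and eq.~(\ref{lines}) imply $p>q_{j+1}$. On $I_{j+1}$ we would have
\[
v(w)\le v(w_j)-2p(w_j-w)<\bar v_{j+1}(w),
\]
contrary to (a). Hence $\bar v_{j+1}(w_j)\le v(w_j)\le\bar v_j(w_j)$, which also gives $q_{j+1}\ge q_j$. This completes the induction.

We can now use (b) on every interval. Put $g_j=X_j^2|C_2(X_j)|$. The first inequality in eq.~(\ref{cross}) says that $|P'(w_j)|/g_j$ is non-decreasing in $j$, so it is at most $1/g_n$. The second, with eq.~(\ref{linN}), gives
\begin{equation}
\int_{I_j}P'^2\,dw\le\frac{P'(w_j)^2}{g_j^2}\,\frac{m^2}{2q_j^3}\Big[\frac{g_j^2}{X_j^2}-\frac{g_{j-1}^2}{X_{j-1}^2}\Big]
\le\frac{m^2}{2q_1^3g_n^2}\Big[\frac{g_j^2}{X_j^2}-\frac{g_{j-1}^2}{X_{j-1}^2}\Big].
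\end{equation}
The sum over $j$ telescopes, and we find $N<m^2/(2q_1^3x_n^2)$. Moreover
\[
\frac{q_1}{k_*}=2q_1L\ge2q_1|I_1|=1-\frac{m^2}{q_1^2X_1^2}\ge1-\frac{m^2}{x_1^2k_P^2}.
\]
For every $n\ge1$ we have thus shown that
\begin{equation}\label{alln}
\boxed{\ \frac{m_n}{\Lambda_n}>x_n\Big(\frac{\hat k_n}M\Big)^{3/2},\qquad
\hat k_n=\max\Big\{k_P,\ k_*\Big(1-\frac{m_n^2}{x_1^2k_P^2}\Big)\Big\}\ }
\end{equation}
Note that $(k_*/M)^{3/2}=(M/\MP)^3$. For TeV masses and $k_P\sim0.1\MP$ the ratio $m_n^2/k_P^2$ is of order $10^{-29}$. Up to a correction of that size, eq.~(\ref{main}) extends to the higher modes with $x_1$ replaced by $x_n$.

\subsection*{\small An exact formula for the couplings}

When $A'$ varies slowly, a virial identity locates the couplings much more precisely. Assume that $A$ is twice continuously differentiable, and define
\[
\zeta(y)=\frac{A''}{A'^2},\qquad E_1=\frac{e^{-4A}\chi_n'^2}{m_n^2},\qquad E_2=e^{-2A}\chi_n^2,\qquad E=E_1+E_2 .
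\]
Each of $E_1$ and $E_2$ integrates to $1/2$ over $[0,r_0]$. Eq.~(\ref{mode}) gives $E'=A'(4E_1-2E_2)$, and so $(E/A')'=4E_1-2E_2-\zeta E$. We integrate this and use $E(r_0)=k_*\beta_n^2$ to obtain
\begin{equation}\label{virial}
\beta_n^2=\frac{k_T}{k_*}\Big[1-\int_0^{r_0}\zeta E\,dy+\frac{\chi_n(0)^2}{k_P}\Big].
\end{equation}
Let $\hat\zeta$ be the maximum of $\zeta$. Integrating $(e^{-2A}/A')'=-(2+\zeta)e^{-2A}$ and using $k_T\ge k_P$ gives
\begin{equation}\label{kstar}
k_P\le k_*\le k_P\,\frac{1+\hat\zeta/2}{1-\eps^2}.
\end{equation}
For $\hat\zeta<1$, eqs.~(\ref{virial}), (\ref{kstar}), (\ref{upper}) and (\ref{massbound}) combine into
\begin{equation}\label{sandwich}
\beta_n^2>\frac{k_T}{k_P}\,\frac{(1-\hat\zeta)(1-\eps^2)}{1+\hat\zeta/2},\qquad
\beta^2<\frac\mu{1-\eps}<\frac{k_T}{k_P(1-\eps)^2}.
\end{equation}

\section{\small Implications for phenomenology}\label{pheno}

\subsection*{\small The quadratic superpotential}

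The model of \cite{DS} has $W=6k/\kappa^2-u\phi^2$ and $\phi=\phi_Pe^{-uy}$ with $u>0$. In our normalisation
\begin{equation}
A(y)=ky+\frac{l^2}6\big(e^{-2uy}-1\big),\qquad l=\frac{\kappa\phi_P}{\sqrt2}.
\end{equation}
Put $\tau=ur_0=\ln(\phi_P/\phi_T)$, and impose $A(r_0)=37$ as in \cite{DS}. Then
\begin{equation}
k_Pr_0=37+\frac{l^2}6(1-e^{-2\tau})-\frac{l^2\tau}3 .
\end{equation}
As long as this is positive,
\begin{equation}
\delta\equiv\frac{k_T}{k_P}-1=\frac{l^2\tau(1-e^{-2\tau})}{3k_Pr_0},\qquad
\hat\zeta=\frac{2l^2\tau^2}{3(k_Pr_0)^2}\le\delta\,\frac{1+2\tau}{k_Pr_0}.
\end{equation}
By eq.~(\ref{sandwich}), $\beta_n^2>1-\eps^2$ whenever $\delta\ge\hat\zeta(\frac32+\delta)$. A sufficient condition is $(1+2\tau)(\frac32+\delta)\le k_Pr_0$.

For $l<\sqrt6$ and $1<\phi_P/\phi_T\le100$ we have $\tau<4.61$, $k_Pr_0>27$ and $\delta<0.35$. The left side of the condition is then below $19$, so it is satisfied. Throughout this range, which contains the points listed in \cite{DS},
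\begin{equation}
\beta_n^2>1-e^{-74}\qquad\text{for all }n\ge1 .
\end{equation}
At the point $l=1.7$, $\phi_P/\phi_T=1.5$ the formulae give $k_Pr_0=36.877$, $\delta=5.88\times10^{-3}$ and $\hat\zeta=2.33\times10^{-4}$. Eq.~(\ref{sandwich}) becomes
\begin{equation}
1.0027<\beta<1.0030,\qquad1.0055<\mu<1.0059 .
\end{equation}
The parameter $k$ differs from $k_*$ by only about one per cent here, so it matters little which of them is held fixed.

The formula of \cite{DS} gives $\beta\simeq0.22$ at the same point, and the difference can be traced. That work has $A(0)=l^2/6$, and its $\beta^2$ is the integral
\begin{equation}
2k\int_0^{r_0}e^{-2ky}\exp\Big(-\frac{l^2}3e^{-2uy}\Big)dy=\frac k{k_*}\,e^{-l^2/3}
\end{equation}
with the second exponential expanded to first order. The truncated value, approximately $1-\frac{l^2}3(1+u/k)^{-1}$, has a zero near $l=\sqrt3$ which the exact integral does not have. The values $l\simeq1.7$ lie next to this zero. The factor $e^{-l^2/6}$ that remains in the exact square root cancels against $e^{A(r_0)}=e^{l^2/6}/\eps$ in the coupling.

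\subsection*{\small Collider limits}

Resonance searches constrain $m_1$ and the ratio $c=m_1/(x_1\Lambda_1)$, which equals $k/\MP$ in the RS model. At fixed mass, the narrow width production cross section and all partial widths into SM particles are proportional to $c^2$. Eq.~(\ref{main}), with eq.~(\ref{kstar}) when $k_P>0$, gives
\begin{equation}
c>\Big(\frac M{\MP}\Big)^3\ge\frac{k_P}{\MP}.
\end{equation}
The RS values of these rates are therefore lower bounds for every stabilisation mechanism in our class.

For example, the ATLAS diphoton search, which starts at $0.5$~TeV, excludes RS gravitons below $4.5$~TeV for $k/\MP=0.1$ \cite{ATLAS}. This exclusion carries over to every backreacted model with $(M/\MP)^3\ge0.1$, provided the resonance stays narrow enough for that search and decays to SM particles. If decays to radions or other bulk states are important, the signal must be rescaled by the SM branching fraction, which we have not bounded.

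At fixed warping a true suppression is possible, since eq.~(\ref{wedge}) contains points with arbitrarily small $\beta$. But $\beta=0.2$ requires a graviton more than five times heavier than in the RS model. By eq.~(\ref{massbound}) it also requires $k_T>5(1-\eps)k_*$. For $\eps=e^{-37}$ the same equation gives $m_1<0.80\ {\rm TeV}\times k_T/\MP$. Lifting the graviton above $4.5$~TeV at this warping would need $k_T>5\MP$, far outside the classical regime. The tension between collider limits and a Planck scale cutoff noted in \cite{DS13} thus survives backreaction.

\section{Conclusion}\label{concl}

We have found the range of the mass and coupling of the lightest KK graviton in five dimensional two-brane models whose bulk obeys the null energy condition. The range is eq.~(\ref{range}), and each interior point is realised by a classical solution stabilised by a single scalar. For a large hierarchy it reduces to $1/\mu<\beta<\sqrt\mu$. The lower bound on the coupling extends to the higher modes through eq.~(\ref{alln}). None of these results uses an expansion in the backreaction. A cap on the curvature would remove part of the region, but could not weaken the bounds.

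Backreaction alone therefore cannot reduce the production of a KK graviton of given mass. To do so one must lower $M/\MP$, as in the RS model itself, or give up one of our assumptions. The possibilities include curvature terms on the branes \cite{DHR2}, higher curvature terms in the bulk, SM fields in the bulk, and bulk matter that violates the null energy condition.

\end{document}
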